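\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Bogdan--Sztonyk criterion for Harnack's
inequality for anisotropic fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogdan and Sztonyk proved that a nondegenerate symmetric stable operator
satisfies Harnack's inequality exactly when its L\'evy measure satisfies the
relative Kato condition. We give a short proof which needs no upper bound for
the potential kernel and no boundary estimates. It also shows that both
properties are equivalent to a reverse doubling condition.
\end{abstract}

\section{Main result and background}

Fix $d\ge1$ and $0<\alpha<2$. Let $\mu$ be a finite symmetric measure on the
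unit sphere $\mathbb S\subset\R$, not carried by any proper linear subspace,
and put
\[
 \nu(A)=\int_{\mathbb S}\int_0^\infty \one_A(r\xi)\,r^{-1-\alpha}\,dr\,\mu(d\xi),
 \qquad
 \mathcal A\varphi(x)={\rm p.v.}\!\int\big(\varphi(x+z)-\varphi(x)\big)\,\nu(dz).
\]
Harmonic functions of $\mathcal A$ are defined in Section~\ref{s:prel}. We
write $B(y,r)$ for the open ball and $B_r=B(0,r)$. \emph{Harnack's inequality}
holds for $\mathcal A$ if there is $C$ such that every $u:\R\to[0,\infty]$
harmonic in $B_1$ satisfies
\begin{equation}\tag{H}
 u(x_1)\le C\,u(x_2),\qquad x_1,x_2\in B_{1/2}.
\end{equation}
The \emph{relative Kato condition} asks for a constant $K$ such that
\begin{equation}\tag{RK}
 \int_{B(y,1/2)}|y-z|^{\alpha-d}\,\nu(dz)\le K\,\nu(B(y,1/2)),\qquad y\in\R.
\end{equation}
We also consider a \emph{reverse doubling condition}: for some $C$ and some
$\beta>d-\alpha$,
\begin{equation}\tag{RD}
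 \nu(B(y,\rho))\le C\rho^\beta\,\nu(B(y,1)),\qquad |y|\ge2,\quad 0<\rho\le1.
\end{equation}

\begin{theorem}\label{t:main}
The conditions {\rm(H)}, {\rm(RK)} and {\rm(RD)} are equivalent.
\end{theorem}

The equivalence of (H) and (RK) is due to Bogdan and Sztonyk
\cite[Theorem~3]{BS2}, who had earlier obtained it in \cite{BS1} for
$\nu(dz)\le c|z|^{-d-\alpha}dz$. Their proof first bounds the potential kernel
pointwise, by an induction over convolution powers of the truncated L\'evy
measure. Two maximum principle arguments then compare the Green function of the
ball with the mean exit time, up to the boundary. Finally one passes to the
Poisson kernel, using the fact that harmonic measure does not charge the sphere.

None of these steps occurs below. Since $\nu$ is homogeneous, (RK) holds at
every scale. It is therefore a differential inequality, and integrating it gives
(RD). The strict inequality $\beta>d-\alpha$ makes pointwise bounds for the
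potential kernel unnecessary. We then split the mean value of a harmonic
function $u$ according to the length of the jump by which the process leaves a
ball. Long jumps contribute at most a multiple of the integral of $u$ over a
larger ball. Short jumps contribute at most a fraction $\theta<1$ of the
supremum of $u$ over that ball, and this term can be absorbed. From the
literature we use only the strong Markov property, the L\'evy--It\^o
decomposition and the compensation formula.

Several of the devices are borrowed. Treating long jumps separately and
iterating a local estimate goes back to Bass and Levin \cite{BL}. Their method
was extended to kernels supported in cones in \cite{KM}, and Hansen and Netuka
\cite{HN} turned it into a general criterion, in which a comparison of exit
distributions remains to be verified. The combination of a weak Harnack
inequality, a tail estimate and a local supremum bound is standard in the
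analytic theory \cite{DKP,KW}. For $\beta=d$, (RD) is a form of the condition
(UJS) assumed in \cite{KW}; smaller $\beta$ allow singular measures. Weak
Harnack inequalities for anisotropic kernels are proved in \cite{DK,Se}. In
\cite{FWZ}, for double phase equations, long-range interactions are treated as a
source term controlled by its averages on small balls, as they are here. The
weight $(1-|x|)^d$ in Lemma~\ref{l:suff} is classical; see \cite{CS} for its use
with nonlocal equations. The decomposition in Lemma~\ref{l:upper} is the one
used in \cite{Pi,BS2}, and our proof of necessity is a shortened form of the one
in \cite{BS2}. What we add is the passage through (RD) and the direct proof of
Lemma~\ref{l:local}.

Section~\ref{s:prel} fixes notation, and Section~\ref{s:est} gives two estimates
valid for every $\nu$. Theorem~\ref{t:main} is proved in Sections~\ref{s:nec}
and~\ref{s:suff}. Section~\ref{s:rem}, which the proof does not use, recovers
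the other two theorems of \cite{BS2}.

\section{Preliminaries}\label{s:prel}

All sets and functions are Borel. Positive constants $c,C$ may change from line
to line. They depend only on $d,\alpha,\mu$ and on the constants in the
condition being assumed.

We have $\nu(rA)=r^{-\alpha}\nu(A)$. Hence, for any given $r>0$, (RK) is
equivalent to
\begin{equation}\label{e:RKr}
 \int_{B(y,r)}|y-z|^{\alpha-d}\,\nu(dz)\le K(2r)^{\alpha-d}\,\nu(B(y,r)),
 \qquad y\in\R.
\end{equation}

Let $(X_t,P^x)$ be the L\'evy process generated by $\mathcal A$, with $P=P^0$
and $E=E^0$. Its characteristic exponent is
\[
 \Phi(\xi)=\int(1-\cos\xi\cdot z)\,\nu(dz)
 =c\int_{\mathbb S}|\xi\cdot\zeta|^\alpha\,\mu(d\zeta)\ge c|\xi|^\alpha .
\]
By Fourier inversion $X_t$ has, under $P$, a bounded continuous density
$p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$, and $p_1(0)>0$.

Let $\tau_D=\inf\{t\ge0:X_t\notin D\}$ and $\tau=\tau_{B_1}$. A jump of length
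at least $2r$ forces an exit from $B_r$, and the first such jump comes at an
exponential time. Together with right continuity this gives
$0<E\tau_{B_r}<\infty$.

A function $u:\R\to[0,\infty]$ is \emph{harmonic} in an open set $D$ if
$u(x)=E^xu(X_{\tau_U})$ for all $x$ and all bounded open $U$ with
$\overline U\subset D$. This notion is invariant under translations and
dilations. By the strong Markov property, $x\mapsto E^xg(X_\tau)$ is harmonic in
$B_1$ for every $g\ge0$.

Write $\Delta X_t=X_t-X_{t-}$. The compensation formula
\cite[Section~O.5 and Theorem~I.1]{Be} states that for $F\ge0$ and every
stopping time $\sigma$,
\[
 E^x\sum_{0<t\le\sigma,\ \Delta X_t\ne0}F(X_{t-},\Delta X_t)
 =E^x\int_0^\sigma\!\!\int F(X_t,z)\,\nu(dz)\,dt .
\]
We use it in two cases where only $t=\sigma$ can contribute to the sum. If
$g\ge0$ vanishes near $\overline{B_r}$, we get the Ikeda--Watanabe formula
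\cite{IW},
\begin{equation}\label{e:IW}
 E^xg(X_{\tau_{B_r}})=E^x\int_0^{\tau_{B_r}}\!\!\int g(X_t+z)\,\nu(dz)\,dt,
 \qquad x\in B_r.
\end{equation}
Next, for $u\ge0$ let $T_Ru(x)=\int_{|z|\ge R}u(x+z)\,\nu(dz)$. Then
\begin{equation}\label{e:long}
 E\big[u(x+X_\tau);\,|\Delta X_\tau|\ge R\big]=E\int_0^\tau T_Ru(x+X_t)\,dt,
 \qquad R\ge2,\quad x\in\R.
\end{equation}

\section{Estimates of occupation times}\label{s:est}

\begin{lemma}\label{l:lower}
There are $\eta\in(0,1)$ and $C$ such that
\begin{align}
 \int_{B_\eta}u&\le C\,u(0)&&\text{for $u\ge0$ harmonic in $B_2$},\label{e:weak}\\
 \int_{B_\eta}|v|^{\alpha-d}f(v)\,dv&\le C\,E\int_0^\tau f(X_t)\,dt
 &&\text{for $f\ge0$}.\label{e:occ}
\end{align}
\end{lemma}

\begin{proof}
Put $S=\sup_{s\le t/2}|X_s|$ and $S'=\sup_{s\le t/2}|X_{t/2+s}-X_{t/2}|$. If
$\tau\le t$, then $S\ge1/2$ or $S'\ge1/2$. The variable $S$ is independent of
$X_t-X_{t/2}$, the variable $S'$ is independent of $X_{t/2}$, and both
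increments have density $p_{t/2}\le Ct^{-d/\alpha}$. So for $f\ge0$,
\[
 E[f(X_t);\,\tau\le t]\le Ct^{-d/\alpha}P(S\ge1/2)\int f .
\]
Here $P(S\ge1/2)\to0$ as $t\to0$. On the other hand, for some $\delta\in(0,1)$
we have $p_t\ge ct^{-d/\alpha}$ on $B_{\delta t^{1/\alpha}}$. Subtracting, first
for bounded $f$ vanishing off this ball, we find $t_0\in(0,1)$ such that for all
$f\ge0$,
\begin{equation}\label{e:killed}
 E[f(X_t);\,t<\tau]\ge ct^{-d/\alpha}\int_{B_{\delta t^{1/\alpha}}}f,
 \qquad 0<t\le t_0 .
\end{equation}
Let $\eta=\delta t_0^{1/\alpha}/2$. For $u\ge0$ harmonic in $B_2$, the Markov
property gives
\[
 u(0)\ge E[u(X_\tau);\,t_0<\tau]=E[u(X_{t_0});\,t_0<\tau],
\]
and (\ref{e:weak}) follows from (\ref{e:killed}). To get (\ref{e:occ}),
integrate (\ref{e:killed}) in $t$. Each $v\in B_\eta\setminus\{0\}$ is counted
at least for $(|v|/\delta)^\alpha<t<(2|v|/\delta)^\alpha$, and the integral of
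$t^{-d/\alpha}$ over this interval is $c|v|^{\alpha-d}$.
\end{proof}

\begin{lemma}\label{l:upper}
Let $\beta>d-\alpha$. If $f\ge0$ and $\int_{B(x,\rho)}f\le M\rho^\beta$ for all
$x\in\R$ and $0<\rho\le1$, then $E\int_0^\tau f(X_t)\,dt\le CM$.
\end{lemma}

\begin{proof}
Write $X_1=Y+Z$, where $Z$ is the sum of the jumps of length at least $1$. Then
$Y$ is independent of $Z$ and has characteristic function $e^{-\psi}$, with
\[
 \psi(\xi)=\int_{B_1}(1-\cos\xi\cdot z)\,\nu(dz)\ge c|\xi|^\alpha-2\nu(B_1^c).
\]
Every derivative of $\psi$ grows at most linearly, so $e^{-\psi}$ is a Schwartz
function, and so is the density $q$ of $Y$. Summing over the cubes of a lattice,
we get $\int q(y)h(z+y)\,dy\le C\sup_x\int_{B(x,1)}h$ for all $h\ge0$ and
$z\in\R$. Condition on $Z$ and rescale to obtain
\[
 E^yf(X_t)\le Ct^{-d/\alpha}\sup_x\int_{B(x,t^{1/\alpha})}f
 \le CMt^{(\beta-d)/\alpha},\qquad y\in\R,\quad 0<t\le1 .
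\]
As $(\beta-d)/\alpha>-1$, this gives $E^y\int_0^1f(X_t)\,dt\le CM$. By the
Markov property at integer times,
\[
 E\int_0^\tau f(X_t)\,dt\le CM\sum_{n\ge0}P(\tau>n)\le CM(1+E\tau).\qedhere
\]
\end{proof}

\section{Necessity of relative Kato condition}\label{s:nec}

\begin{lemma}\label{l:nec}
{\rm(H)} implies {\rm(RK)}.
\end{lemma}

\begin{proof}
For $d\le\alpha$, (RK) holds with $K=1$, so let $d>\alpha$. Take a bounded set
$A\subset B_2^c$ and put
\[
 u(x)=P^x(X_\tau\in A),\qquad f(v)=\one_{B_1}(v)\,\nu(A-v).
\]
Then $u$ is harmonic in $B_1$. For $x\in B_1$ we have $B_1\subset B(x,2)$, so by
(\ref{e:IW}),
\[
 u(x)=E^x\int_0^\tau f(X_t)\,dt\le E\int_0^{\tau_{B_2}}f(x+X_t)\,dt .
\]
We use (\ref{e:occ}), then (H), and then this bound integrated in $x$:
\[
 \int_{B_\eta}|v|^{\alpha-d}f(v)\,dv\le Cu(0)\le C\int_{B_{1/2}}u
 \le C\,E\tau_{B_2}\int_{B_1}f .
\]
By Fubini's theorem this reads $\int_AI(y)\,dy\le C\int_A\nu(B(y,1))\,dy$, where
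\[
 I(y)=\int_{B(y,\eta)}|y-z|^{\alpha-d}\,\nu(dz).
\]
Since $A$ is arbitrary, $I(y)\le C\nu(B(y,1))$ for almost all $|y|\ge2$. By
Fatou's lemma $I$ is lower semicontinuous, so $I(y)\le C\nu(B(y,2))$ for all
$|y|\ge2$. Outside $B(y,\eta)$ we have $|y-z|^{\alpha-d}\le\eta^{\alpha-d}$.
This proves (\ref{e:RKr}) with $r=2$ for $|y|\ge2$. For $|y|<2$ its right-hand
side is infinite.
\end{proof}

\section{Sufficiency of relative Kato condition}\label{s:suff}

\begin{lemma}\label{l:RD}
{\rm(RK)} implies {\rm(RD)}.
\end{lemma}

\begin{proof}
If $d\le\alpha$, then $d=1$ and $\nu(dz)=c|z|^{-1-\alpha}dz$, so (RD) holds with
$\beta=1$. Let $d>\alpha$ and $|y|\ge2$. For $0<r\le1$, Fubini's theorem and
(\ref{e:RKr}) give
\[
 F(r):=\int_0^r\frac{\nu(B(y,s))}{s^{d-\alpha+1}}\,ds
 \le\frac1{d-\alpha}\int_{B(y,r)}|y-z|^{\alpha-d}\,\nu(dz)
 \le\frac{\nu(B(y,r))}{\varepsilon\,r^{d-\alpha}},
\]
where $\varepsilon=(d-\alpha)2^{d-\alpha}/K$. Thus $F$ is finite and
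$\varepsilon F(r)\le rF'(r)$ almost everywhere, so $r^{-\varepsilon}F(r)$ is
nondecreasing. For $\rho\le1/2$ we obtain
\[
 c\rho^{\alpha-d}\nu(B(y,\rho))\le F(2\rho)\le(2\rho)^\varepsilon F(1)
 \le C\rho^\varepsilon\nu(B(y,1)).
\]
This is (RD) with $\beta=d-\alpha+\varepsilon$, the range $1/2<\rho\le1$ being
trivial.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{l:local}
Assume {\rm(RD)}. There are $\theta<1$ and $C$ such that every $u\ge0$ harmonic
in a ball $B(x,r)$ satisfies
\[
 u(x)\le Cr^{-d}\int_{B(x,r)}u+\theta\sup_{B(x,r)}u .
\]
\end{lemma}

\begin{proof}
We may assume that the ball is $B_5$. Let
\[
 \theta=P(|\Delta X_\tau|<4)=1-\nu(B_4^c)\,E\tau<1,
\]
the second equality being (\ref{e:long}) for the constant function $1$. If
$|\Delta X_\tau|<4$, then $X_\tau\in B_5$. Hence $u(0)=Eu(X_\tau)$ and
(\ref{e:long}) yield
\begin{equation}\label{e:split}
 u(0)\le E\int_0^\tau f(X_t)\,dt+\theta\sup_{B_5}u,
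 \qquad\text{where } f=\one_{B_1}T_4u .
\end{equation}
Similarly, $u(x)\ge E\int_0^\tau T_2u(x+X_t)\,dt$ for $x\in B_4$. We integrate
this over $B_4$ and note that $B_4+X_t\supset B_3$ for $t<\tau$. The result is
\begin{equation}\label{e:tail}
 E\tau\int_{B_3}T_2u\le\int_{B_4}u .
\end{equation}
For all $y\in\R$ and $0<\rho\le1$, (RD) implies
\[
 \nu(B(y,\rho)\setminus B_4)\le C\rho^\beta\,\nu(B(y,1)\setminus B_2).
\]
Indeed, the left side vanishes unless $|y|>3$, and then $B(y,1)$ misses $B_2$.
By Fubini's theorem,
$\int_{B(x,\rho)}T_Ru=\int u(x+y)\,\nu(B(y,\rho)\setminus B_R)\,dy$. So for
$|x|<2$, by (\ref{e:tail}),
\[
 \int_{B(x,\rho)}f\le\int_{B(x,\rho)}T_4u\le C\rho^\beta\int_{B(x,1)}T_2u
 \le C\rho^\beta\int_{B_4}u .
\]
For $|x|\ge2$ the function $f$ vanishes on $B(x,\rho)$. Lemma~\ref{l:upper} now
bounds the expectation in (\ref{e:split}) by $C\int_{B_4}u$.
\end{proof}

\begin{lemma}\label{l:suff}
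{\rm(RD)} implies {\rm(H)}.
\end{lemma}

\begin{proof}
First let $u\ge0$ be bounded and harmonic in $B_1$, and put
$M=\sup_{x\in B_1}(1-|x|)^du(x)<\infty$. Fix $a\in(0,1)$ with
$\theta(1-a)^{-d}<1$. Lemma~\ref{l:local} with $r=a(1-|x|)$ gives
\[
 (1-|x|)^du(x)\le Ca^{-d}\int_{B_1}u+\theta(1-a)^{-d}M,\qquad x\in B_1 .
\]
Taking the supremum and absorbing the last term, we get
\begin{equation}\label{e:mean}
 u(0)\le M\le C\int_{B_1}u .
\end{equation}
If $u\ge0$ is harmonic in $B_2$ but not necessarily bounded, then the functions
$x\mapsto E^x[\min(u,n)(X_\tau)]$ are bounded, harmonic in $B_1$, and increase
to $u$. Hence $u(0)\le C\int_{B_1}u$ in this case as well.

Finally, let $u\ge0$ be harmonic in $B_1$, and let $x,y\in B_{1/2}$ satisfy
$|x-y|\le\eta/8$. The last inequality and (\ref{e:weak}), both rescaled, give
\[
 u(x)\le C\int_{B(x,\eta/8)}u\le C\int_{B(y,\eta/4)}u\le Cu(y).
\]
Any two points of $B_{1/2}$ are joined by $\lceil8/\eta\rceil$ such steps along
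a segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemmas~\ref{l:nec}, \ref{l:RD} and~\ref{l:suff} give
${\rm(H)}\Rightarrow{\rm(RK)}\Rightarrow{\rm(RD)}\Rightarrow{\rm(H)}$.
\end{proof}

\section{Potential kernel and concluding remarks}\label{s:rem}

Let $V=\int_0^\infty p_t\,dt$ and $\mathbb V(dx)=V(x)\,dx$. As in \cite{BS2},
call $m$ a \emph{$\gamma$-measure} if $m(B(x,r))\le Cr^\gamma$ for $|x|=1$ and
$0<r<1/2$. For completeness we also prove the two remaining theorems of that
paper.

\begin{theorem}[{\cite[Theorems 1 and 2]{BS2}}]
{\rm(a)} If $d>\alpha$ and $\nu$ is a $\gamma$-measure with $\gamma>d-2\alpha$,
then $V$ is continuous on $\mathbb S$.
{\rm(b)} If $\mathbb V$ is a $\kappa$-measure, then $\nu$ is a
$(\kappa-2\alpha)$-measure.
\end{theorem}

\begin{proof}
(a) We use the ``one big jump'' argument familiar from the theory of heavy
tails; finer density estimates are in \cite{W}. Since $\nu$ is always a
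$0$-measure, we may assume $\gamma\ge0$. Let $b=\alpha+\gamma$ and $w(x)=|x|^b$.
Let $\lambda=\one_{B_1^c}\nu$, with total mass $|\lambda|$, and let $q$ be as in
Lemma~\ref{l:upper}. By homogeneity $\nu(B(y,1))\le C|y|^{-b}$ for $|y|>2$. So
the measure $w\lambda$ has uniformly bounded mass on unit balls, and
$q*(w\lambda)$ is bounded. Since $w(x_0+\dots+x_n)\le(n+1)^b\sum_iw(x_i)$,
\begin{align*}
 w\cdot(q*\lambda^{*n})
 &\le(n+1)^b\big[(wq)*\lambda^{*n}+n\,q*(w\lambda)*\lambda^{*(n-1)}\big]\\
 &\le C(n+1)^{b+1}(1+|\lambda|)^n .
\end{align*}
As $p_1=e^{-|\lambda|}\sum_nq*\lambda^{*n}/n!$, the function $wp_1$ is bounded.
Therefore $p_t\le Ct^{-d/\alpha}\min(1,t^{b/\alpha})$ on $\mathbb S$. This bound
is integrable in $t$, and dominated convergence applies.

(b) It suffices to consider $|x|=1$ and $r<1/6$. Let $\sigma=\tau_{B_r}$, so
that $E\sigma=r^\alpha E\tau$. By the strong Markov property and (\ref{e:IW}),
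\[
 \mathbb V(B(x,3r))\ge P\big(X_\sigma\in B(x,2r)\big)\,E\sigma
 \ge(E\sigma)^2\,\nu(B(x,r))=cr^{2\alpha}\nu(B(x,r)).\qedhere
\]
\end{proof}

Two corollaries stated in \cite{BS2} can be read off from (RD). Let $|y|\ge2$
and $\rho<1/4$.

First, a ray from the origin which meets $B(y,\rho)$ does so in a segment of
length at most $2\rho$, and it meets $B(y,1)$ in a segment of length at least
$1$. On $B(y,1)$ the quantity $|z|$ varies by a factor of at most $3$. So the
inequality in (RD) always holds with $\beta=1$, and (H) holds for every $\mu$
when $d-1<\alpha$.

Second, suppose that $\nu(B(x,r))$ is comparable to $r^\gamma$ for
$x\in\mathbb S\cap\operatorname{supp}\nu$ and $0<r<1/2$. If $B(y,\rho)$ contains
a point $z\in\operatorname{supp}\nu$, then by homogeneity
\[
 \nu(B(y,\rho))\le\nu(B(z,2\rho))\le C\rho^\gamma\nu(B(z,1/2))
 \le C\rho^\gamma\nu(B(y,1)).
\]
Thus (H) holds for such $\nu$ when $\gamma>d-\alpha$.

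\end{document}
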